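\documentclass[3p]{elsarticle}

\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\begin{frontmatter}

\title{\bf When does chaos obey the uncertainty principle?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Akhmet proposed that in every chaotic system the product of the moment of divergence and the initial error can be kept between two positive constants. He left this open for Li--Yorke and Devaney chaos. We find the dimensions in which it is true. For continuous maps of a cube, either kind of chaos implies the principle in dimension one and in no higher dimension. For homeomorphisms of a sphere, Devaney chaos implies it in dimension two and in no higher dimension. Every manifold of dimension at least five has a smooth diffeomorphism with a Devaney chaotic set whose trajectories diverge arbitrarily slowly at every point.

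We also prove a recurrence theorem that includes alpha unpredictability and the principle, under a condition much weaker than positive entropy. In all our positive results the product can be made to converge to any prescribed positive number.
\end{abstract}

\end{frontmatter}

\section{Chaos and the principle as a balance of convergence and divergence}

Chaos joins two opposite tendencies: trajectories come close to each other, and they move apart. It is natural to ask whether one tendency controls the other quantitatively.

Let $f$ be a continuous map of a metric space $(X,d)$. A \emph{chaotic pair} at $p$ consists of points $p_n\to p$ and moments $s_n\to\infty$ such that $d(f^{s_n}p_n,f^{s_n}p)>e$ for some $e>0$ and all $n$. The point $p$ is \emph{alpha unpredictable} \cite{AF} if one can take $p_n=f^{t_n}p$ with $t_n\to\infty$. The uncertainty principle of \cite{Ak} says that a chaotic system has a chaotic pair with
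\begin{equation}\label{UP}
h_\alpha\le s_n\,d(p_n,p)\le h_\beta
\end{equation}
for some positive $h_\alpha,h_\beta$. In \cite{Ak} this is asserted, on heuristic grounds, to be necessary for chaos. Its proof for Li--Yorke and Devaney chaos, and a corresponding modification of the recurrence theorem, are posed there as problems.

We say that the principle \emph{holds exactly} at $p$ if for every $h>0$ there is a chaotic pair at $p$ with $s_nd(p_n,p)\to h$. We say that it \emph{fails} for $f$ if no chaotic pair, at any point of $X$, satisfies \eqref{UP} with any constants. Thus we prove a strong form of the principle and refute its weakest form.

A map is \emph{Li--Yorke chaotic} if there is an uncountable set in which any distinct $x,y$ satisfy $\liminf d(f^sx,f^sy)=0<\limsup d(f^sx,f^sy)$. A \emph{Devaney set} is an infinite compact invariant set on which $f$ is transitive and has dense periodic points. On such a set $f$ is sensitive \cite{Banks} and Li--Yorke chaotic \cite{HY}. Every point with a dense orbit in the set is alpha unpredictable, since its orbit enters the open sets of points that separate from it. So a map with a Devaney set is chaotic in the Devaney, Li--Yorke and ultra Poincar\'e senses. Cubes and spheres carry their usual metrics.

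\begin{theorem}\label{main}
\begin{itemize}
\item[(a)] For every Li--Yorke chaotic continuous map of $[0,1]$, the principle holds exactly at uncountably many points. For each $m\ge2$ there is a continuous map of $[0,1]^m$ with a Devaney set for which the principle fails.
\item[(b)] For every homeomorphism of $S^2$ with a Devaney set, the principle holds exactly at uncountably many alpha unpredictable points. For each $m\ge3$ there is a homeomorphism of $S^m$ with a Devaney set for which the principle fails.
\item[(c)] Let $M$ be a Riemannian manifold of dimension $m\ge5$, and let $\psi(s)>0$ tend to infinity, however slowly. There is a compactly supported $C^\infty$ diffeomorphism of $M$ with a connected Devaney set such that every chaotic pair, at every point of $M$, satisfies $\psi(s_n)\,d(p_n,p)\to\infty$.
\end{itemize}
\end{theorem}

For the recurrence theorem put $B_n(p,e)=\{q: d(f^iq,f^ip)\le e \text{ for } 0\le i<n\}$, and let $\dim_H$ denote Hausdorff dimension.

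\begin{theorem}\label{rec}
Let $X$ be compact and let $\mu$ be an ergodic invariant probability measure. Suppose that for some $e>0$ and $\gamma>\dim_HX$ we have $\mu(B_n(p,e))=O(n^{-\gamma})$ for all $p$ in a set of positive measure. Then for almost every $p$ and every $h>0$ there are $t_n,s_n\to\infty$ with
\[
d(f^{s_n+t_n}p,f^{s_n}p)>e,\qquad s_n\,d(f^{t_n}p,p)\to h .
\]
The hypothesis holds whenever $\dim_HX<\infty$ and $\mu$ has positive entropy.
\end{theorem}

The closest positive results concern time-restricted sensitivity \cite{Aiello,LXZ}. They bound the \emph{first} moment of divergence from above when the entropy is positive. Polynomial rates of sensitivity are studied in \cite{Gal}. Like \cite{LXZ}, we use the Brin--Katok formula. What we add is the two-sided control required by \eqref{UP} and the cases of zero entropy.

On the negative side, Devaney chaos with zero entropy goes back to Weiss \cite{Weiss}, and diffeomorphisms with slowly growing derivatives are known \cite{Fuchs}. We know of no earlier example on a manifold that combines a Devaney set with slow divergence at every point. The constructions we borrow from are credited where they are used.

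\section{Arguments for the principle}

\noindent{\bf (a) Recurrence: proof of Theorem \ref{rec}.}
Choose $C$ and a set $G$ of positive measure such that $\mu(B_n(x,e))\le Cn^{-\gamma}$ for all $x\in G$ and $n\ge1$. Fix $D$ with $\dim_HX<D<\gamma$. Almost every $p$ has three properties.

First, $\mu\{p\}=0$. Indeed, an ergodic measure with an atom is carried by a periodic orbit, and such a measure violates the hypothesis. Second,
\[
\limsup_{r\to0}r^{-D}\mu\{q:d(q,p)\le r\}=\infty,
\]
since otherwise the mass distribution principle gives $\dim_HX\ge D$. Third, by Birkhoff's theorem, the orbit of $p$ visits $G$ with frequency $\mu(G)$, and it visits every open set of positive measure infinitely often.

Fix such a $p$, and fix $h>0$ and $\lambda\in(0,1)$. Put $\delta=1-\lambda$. There are arbitrarily small $r$ for which the shell
\[
A_r=\{q:\lambda r<d(q,p)\le r\}
\]
has measure at least $r^D$. Otherwise, summing over the radii $\lambda^ir$ would contradict the first two properties.

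For such an $r$, small enough, put $N=\lceil h/r\rceil$ and $n=\lceil\delta N\rceil$. By the third property there is $j\in[N,(1+\delta)N]$ with $f^jp\in G$. Then
\[
\mu\big(f^{-j}B_n(f^jp,e)\big)\le C(\delta h/r)^{-\gamma}<r^D\le\mu(A_r).
\]
Hence for some $s\in[j,j+n)\subset[N,(1+2\delta)N]$ the open set
\[
\{q:\lambda r<d(q,p)<r/\lambda,\quad d(f^sq,f^sp)>e\}
\]
has positive measure. It contains $f^tp$ for arbitrarily large $t$, and for these $t$
\[
\lambda h<s\,d(f^tp,p)<(1+2\delta)(h+r)/\lambda .
\]
Letting $\lambda\to1$ and $r\to0$ gives the required sequences.

If $\mu$ has positive entropy, the Brin--Katok formula \cite{BK} shows that, for small $e$, $\mu(B_n(p,e))$ decays exponentially on a set of positive measure. This proves the last assertion. \qed

\medskip
The inequality $\gamma>\dim_HX$ cannot be weakened to $\gamma\ge\dim_HX$. Take the one-sided Sturmian shift of the golden rotation. Let $d(x,y)=\log(k+3)/(k+3)$, where $k\ge0$ is the first place at which $x$ and $y$ differ. There are $k+1$ cylinders of length $k$, each of measure $O(1/k)$. So $\dim_HX\le1$, and the decay condition holds with $\gamma=1$. But points that first differ at place $k$ need time at least $k-O(1)$ to separate. Thus $s_nd(p_n,p)\to\infty$ for every chaotic pair.

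\medskip
\noindent{\bf (b) The interval: first half of Theorem \ref{main}(a).}
If $f$ has positive topological entropy, apply the variational principle and Theorem \ref{rec}. The measure has no atoms, so we obtain uncountably many points.

Suppose that the entropy is zero. We use Sm\'{\i}tal's description of Li--Yorke chaos in this case \cite{Sm}, as stated in \cite[Theorem 2.2 and Lemma 2.3]{Ru}. There is a point $x_0$ such that the sets $\Omega_{k,i}=\omega(f^ix_0,f^{2^k})$, $i\in\Z/2^k\Z$, have pairwise disjoint convex hulls $I_{k,i}$ for each $k$. Moreover, there are two distinct points $a,b$ that lie in a common $\Omega_{k,i}$ for every $k$. We renumber cyclically so that $a,b\in\Omega_{k,0}$. As for any $\omega$-limit sets,
\[
f(\Omega_{k,i})=\Omega_{k,i+1},\qquad \Omega_{k,i}=\Omega_{k+1,i}\cup\Omega_{k+1,i+2^k}.
\]
By compactness, $a$ and $b$ have preimages under $f^s$ in $\bigcap_k\Omega_{k,-s}$. So for every $p$ and every $s\ge1$ there is a point $q_s$ with
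\begin{equation}\label{qs}
q_s\in\bigcap_kI_{k,-s},\qquad |f^sq_s-f^sp|\ge|a-b|/2 .
\end{equation}
It remains to choose $p$ so that every $h>0$ is a limit point of $s|q_s-p|$.

List the intervals $I_{k,i}$ from left to right as $K_{k,0},\dots,K_{k,2^k-1}$. Then $K_{k,j}\supset K_{k+1,2j}\cup K_{k+1,2j+1}$. We associate $K_{k,j}$ with the dyadic interval $[j2^{-k},(j+1)2^{-k}]$. The function
\[
G(u)=\min\bigcap_kK_{k,\lfloor2^ku\rfloor},\qquad 0\le u<1,
\]
is strictly increasing, so it has a finite derivative almost everywhere. The dyadic intervals associated with $I_{k,-s}$ shrink to a point $u_s$ as $k\to\infty$, and
\begin{equation}\label{mono}
G(v)<q_s<G(v')\quad\text{whenever } v<u_s<v' .
\end{equation}

We use a consequence of the Lebesgue density theorem. Suppose that a measurable set $E$ contains, for each $u\in(0,1)$ and all large $k$, an interval of length $c2^{-k}$ within distance $C2^{-k}$ of $u$. Then $E$ has full measure in $(0,1)$. This gives two facts.

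\emph{Fact 1. For almost every $u$, every positive number is a limit point of $s(u-u_s)$.}
Fix rationals $0<c_1<c_2$ and an integer $S$. Let $E$ be the union of the intervals $(u_s+c_1/s,\,u_s+c_2/s)$ over $s\ge S$. The integers $s\in[2^k,2^{k+1})$ run through all residues modulo $2^k$, so one of them has $|u_s-u|\le2^{-k}$. Hence $E$ has full measure. Now intersect over $c_1,c_2,S$.

For the second fact fix $l\ge2$ and put $L=2^l$. Each $K_{k,j}$ contains $L$ intervals of level $k+l$. Let $A$ be a shortest one. Let $B$ be whichever of the leftmost and the rightmost has more intervals between it and $A$. There are at least $L/2-1$ of these, so
\begin{equation}\label{AB}
\operatorname{dist}(A,B)\ge(L/2-1)|A| .
\end{equation}

\emph{Fact 2. For almost every $u$ and every $l$, there are infinitely many $k$ such that $G(u)$ lies in the interval $B$ chosen in $K_{k,\lfloor 2^ku\rfloor}$.}
Here take for $E$ the union of the dyadic intervals associated with all the intervals $B$ for $k\ge k_0$, and then intersect over $k_0$ and $l$.

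Take $u\in(0,1)$ that satisfies both facts and at which $\theta=G'(u)$ is finite. Put $p=G(u)$ and fix $h>0$.

Suppose $\theta>0$. By Fact 1, choose $s_n\to\infty$ with $s_n(u-u_{s_n})\to h/\theta$. Apply \eqref{mono} with $v,v'=u_{s_n}\mp s_n^{-2}$. This gives $p-q_{s_n}=\theta(u-u_{s_n})+o(1/s_n)$, so $s_n|q_{s_n}-p|\to h$.

Suppose $\theta=0$. The interval $K_{k,\lfloor2^ku\rfloor}$ lies between $G(u-2^{-k})$ and $G(u+2^{-k})$, so its length is $o(2^{-k})$. Fix $l$, take $k$ as in Fact 2, and put $\rho=\operatorname{dist}(p,A)$. Then $0<\rho=o(2^{-k})$. The integers $s$ with $I_{k+l,-s}=A$ form a residue class modulo $2^{k+l}$. Choose one in $[h/\rho,\,h/\rho+2^{k+l})$. Then $q_s\in A$, and \eqref{AB} gives
\[
h\le s|q_s-p|\le\big(h+2^{k+l}\rho\big)\Big(1+\frac2{L-2}\Big).
\]
Let $k\to\infty$ and then $l\to\infty$.

In both cases \eqref{qs} shows that the principle holds exactly at $p$. Since $G$ is injective, there are uncountably many such points. \qed

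\medskip
An interval map with an alpha unpredictable point has a transitive sensitive subsystem \cite{AF}, and so it is Li--Yorke chaotic \cite[Theorem 1.7]{Ru}. Thus on the interval all three kinds of chaos imply the principle.

\medskip
\noindent{\bf (c) The sphere: first half of Theorem \ref{main}(b).}
Le Calvez and Tal proved the following \cite[Corollary J]{LT}. Suppose that an orientation preserving homeomorphism of $S^2$ has no topological horseshoe, and has a set $\omega(z)\ni z$ containing two distinct periodic orbits. Then it is an irrational pseudo-rotation, and in particular it has exactly two periodic points.

Let $z$ have a dense orbit in a Devaney set $\Lambda$ of $f$. Then $z\in\omega(z,f^2)$ and $\Lambda=\omega(z,f^2)\cup f(\omega(z,f^2))$. So $\omega(z,f^2)$ contains infinitely many periodic orbits. Therefore $f^2$ has a topological horseshoe, and $f$ has positive entropy. The variational principle and Theorem \ref{rec} finish the proof. \qed

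\section{How chaos can escape the principle}

Let $\psi(s)\to\infty$. We call $f$ \emph{$\psi$-slow} at $p$ if $d(f^{s_n}p_n,f^{s_n}p)\to0$ whenever $s_n\to\infty$ and $\psi(s_n)d(p_n,p)$ is bounded. In that case every chaotic pair at $p$ satisfies $\psi(s_n)d(p_n,p)\to\infty$. For $\psi(s)=s$ we simply say \emph{slow}. If $f$ is slow at every point, the principle fails.

\medskip
\noindent{\bf (a) A chaotic Cantor set with wide gaps.}

\begin{lemma}\label{shift}
There is an infinite transitive subshift $Y\subset\{0,1\}^\Z$ with dense periodic points that has at most $L^{11/10}$ words of length $L$, for all large $L$.
\end{lemma}

\begin{proof}
Start with the one-letter words $a_0=0$ and $a_1=1$. For $k\ge1$ put
\[
S_k=|a_0|+\dots+|a_k|,\qquad n_k=\big(S_k+(k+2)^2\big)^{10},\qquad a_{k+1}=a_0^{n_k}a_1^{n_k}\cdots a_k^{n_k}.
\]
Let $Y$ be the closure of the union of the periodic orbits of the sequences $a_k^\infty$. Any two words of $Y$ occur in $a_{k+1}$ for large $k$, so $Y$ is transitive. It is infinite because $0^n1$ occurs for every $n$.

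Let $n_{k-1}<L\le n_k$ with $k\ge2$. By induction, every $a_j$ with $j>k$ is a concatenation of blocks $a_i^n$ with $i\le k$ and $n\ge n_k$. So a word of length $L$ either occurs in some $a_i^\infty$ with $i\le k$, or crosses exactly one junction of two blocks. There are at most $S_k=(1+n_{k-1})S_{k-1}\le LS_{k-1}$ words of the first kind and at most $(k+1)^2L$ of the second. The total is at most $Ln_{k-1}^{1/10}\le L^{11/10}$.
\end{proof}

A \emph{word of level $k$} is a word $w=x_{-k}\dots x_k$ with $x\in Y$, and $[w]$ is its cylinder. Its \emph{children} are its extensions of level $k+1$. For $k\ge1$ let $w'$ be $w$ with its first two letters deleted. The shift $\sigma$ maps $[w]$ into $[w']$. If $v$ is a child of $w$, then $v'$ is a child of $w'$.

\begin{lemma}\label{discs}
There are an embedding $\vartheta:Y\to\R^2$, closed topological discs $D_w\subset\R^2$, and constants $c>0$, $\nu<1$ with the following properties.
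\begin{itemize}
\item[(i)] Discs of the same level are disjoint, $D_v\subset\operatorname{int}D_w$ for each child $v$ of $w$, and the diameters tend to zero uniformly with the level.
\item[(ii)] If $w$ has level $k$ and $x\in[w]$, then $D_w$ contains the ball of radius $c(k+1)^{-\nu}$ about $\vartheta(x)$.
\end{itemize}
\end{lemma}

\begin{proof}
Order $Y$ lexicographically, reading the coordinates in the order $0,1,-1,2,-2,\dots$. Put
\[
\theta(x)=\sum_{j\ge0}2^{-6j/5}\,\#\{w \text{ of level } 2^j: [w]\text{ lies entirely before }x\}.
\]
By Lemma \ref{shift} the series converges uniformly, so $\theta$ is continuous. Each term is monotone. Suppose that $x<x'$ lie in different cylinders of level $k$. The term with $k+1\le2^j<2k+2$ shows that
\[
\theta(x')-\theta(x)\ge(2k+2)^{-6/5}=:3r_k .
\]
Regard $\R$ as an axis in $\R^2$. For $w$ of level $k$, let $D^0_w$ be the closed $r_k$-neighbourhood of the convex hull of $\theta([w])$. These discs satisfy (i).

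The unbounded von Koch curve has a parametrization $Q:\R\to\R^2$ with $|Q(t)-Q(t')|$ comparable to $|t-t'|^{\log3/\log4}$. Such a map is quasisymmetric. By Tukia's theorem \cite{Tukia} it extends to a quasiconformal, and hence quasisymmetric, homeomorphism $Q$ of $\R^2$. For $t\in\R$ and $z\in\R^2$ it follows that
\[
|Q(z)-Q(t)|\ge c_1\big|Q(t+|z-t|)-Q(t)\big|\ge c_2|z-t|^{\log3/\log4}.
\]
Take $\vartheta=Q\circ\theta$, $D_w=Q(D^0_w)$ and $\nu=\frac65\cdot\frac{\log3}{\log4}<0.96$.
\end{proof}

Put $\Lambda=\vartheta(Y)$. Suppose that a continuous map $f$ satisfies
\begin{equation}\label{drop}
f(D_w)\subset D_{w'}\quad\text{for all words $w$ of level at least } 1 .
\end{equation}
Then $f\vartheta=\vartheta\sigma$, so $\Lambda$ is a Devaney set. Let $p\in\Lambda$ and $|z-p|\le C/s$. Since $\nu<1$, for large $s$ the points $z$ and $p$ lie in one disc of level $2s$. Therefore
\begin{equation}\label{same}
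f^nz\text{ and }f^np\text{ lie in one disc of level }s\quad\text{for each }0\le n\le s .
\end{equation}
In particular, $f$ is slow at every point of $\Lambda$.

\medskip
\noindent{\bf (b) The cube: second half of Theorem \ref{main}(a).}
We adapt the realization of subshifts on the Gehman dendrite \cite{KKM}. Add a symbol $*$ whose children are the words of level $0$, and put $w'=*$ for these words. Let $D_*$ be a disc containing all the other discs in its interior.

Let $A_w$ be $D_w$ minus the interiors of the discs of its children. It is a disc with holes, so it is path connected. Choose points $c_w\in\partial D_w$. Define $f=c_*$ outside the discs of level $0$, and $f=c_{w'}$ on $\partial D_w$. Extend $f$ to a continuous map $A_w\to A_{w'}$ as follows. For each child $v$, send a thin collar of $\partial D_v$ along a path in $A_{w'}$ from $c_{v'}$ to $c_{w'}$. Send the rest of $A_w$ to $c_{w'}$. Finally put $f\vartheta=\vartheta\sigma$ on $\Lambda$.

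This map satisfies \eqref{drop}, so it is continuous and slow at the points of $\Lambda$. Any other point has a neighbourhood that misses all discs of some level $k$. On that neighbourhood $f^s\equiv c_*$ for $s>k$. Hence $f$ is slow everywhere.

Rescale so that $D_*\subset[0,1]^2$. The required map of $[0,1]^2\times[0,1]^{m-2}$ is $(z,y)\mapsto(f(z),0)$. \qed

\medskip
\noindent{\bf (c) The sphere: second half of Theorem \ref{main}(b).}
Let $g$ be the standard horseshoe map of $S^2$, with strips $R_0,R_1$. The rectangles $R_w=\bigcap_{|i|\le k}g^{-i}(R_{w_i})$ satisfy Lemma \ref{discs}(i), and $g(R_w)\subset R_{w'}$.

There is a homeomorphism $H$ of $S^2=\R^2\cup\{\infty\}$ with $H(R_w)=D_w$ for every word $w$ of $Y$. Indeed, by the Schoenflies theorem we can define $H$ outside the rectangles of level $0$, and then level by level on the discs with holes, preserving orientation. It extends to the remaining Cantor set because the diameters tend to zero. The homeomorphism $\phi=HgH^{-1}$ satisfies \eqref{drop}.

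The rest of the horseshoe is still present, and we push it away along a new coordinate. This device is known; see \cite{Boy}. Here the push must also be slow. Choose a continuous $b:S^2\to[0,1]$ whose zero set is $\Lambda$, with $b\le2^{-k}$ on the discs of level $k$. For $0<t\le1$ put
\[
b_0(t)=\inf\{b(\phi x):b(x)\ge t\},\qquad \kappa(t)=\frac12\int_0^tb_0(\tau)\,d\tau ,
\]
where $\inf\emptyset=1$. The function $b_0$ is positive and nondecreasing. So $\kappa$ is strictly increasing, $\kappa(t)\le t/2$, and $b(\phi x)\ge\kappa(b(x))$.

Define an increasing homeomorphism $\eta$ of $\R$ by
\[
\eta(y)=
\begin{cases}
y+y^3, & y\ge0,\\
-\kappa(\kappa(-y)), & -1\le y\le0,\\
y+1+\eta(-1), & y\le-1 .
\end{cases}
\]
Note that $\eta^n(y)\to0$ for $y\le0$. Put
\[
F(x,y)=\big(\phi(x),\,\eta(y)+b(x)\big)\quad\text{on }S^2\times\R .
\]
Identify $S^2\times\R$ smoothly with $S^3$ minus its poles, so that for $y\le-1$ the distance to the south pole is $|y|^{-1/2}$. Then $F$ extends to a homeomorphism of $S^3$, and $\Lambda\times\{0\}$ is a Devaney set. We write $(x_n,y_n)$ for an orbit and check slowness in three cases.

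\emph{The basin of the north pole.} The north pole attracts $\{y>0\}$ locally uniformly, so $F$ is slow on its basin. We claim that this basin contains every point outside $\Lambda\times(-\infty,0]$ except the south pole.

Suppose that $y_n\le0$ for all $n$. Since $y_n\ge\eta^n(y_0)$, we may pass to a later point of the orbit and assume $y_0\ge-1$. Then $y_n\ge-\kappa^{2n}(1)$, where the exponent denotes iteration. From $y_{n+1}\le0$ we get
\[
\kappa^n(b(x_0))\le b(x_n)\le-\eta(y_n)\le\kappa^{2n+2}(1).
\]
Hence $b(x_0)\le\kappa^{n+2}(1)$ for every $n$. So $x_0\in\Lambda$, which proves the claim.

\emph{The set $\Lambda\times(-\infty,0]$.} Let $p=(x,y)$ belong to it. Let $(x_0,y_0)$ satisfy $|x_0-x|\le C/s$ and $|y_0-y|\le C/s$, with $s$ large. By \eqref{same}, the distance from $x_s$ to $\phi^sx$ tends to zero, and $b(x_n)\le2^{-s}$ for $n\le s$. With $y^+=\max(y,0)$, induction on $n\le s$ gives
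\[
y_n^+\le\frac Cs+n\Big(\frac{(C+1)^3}{s^3}+2^{-s}\Big)\le\frac{C+1}s .
\]
Also $y_s\ge\eta^s(y-1)\to0$. So $y_s\to0$, and likewise $\eta^s(y)\to0$. Thus $F$ is slow at $p$.

\emph{The south pole.} A point within $C/s$ of it has $y_0\le-s^2/C^2$. While $y\le-1$, each step raises $y$ by less than $2$. So $y_s\le-s^2/C^2+2s\to-\infty$, and $F$ is slow there too.

This settles $m=3$. To pass from $S^m$ to $S^{m+1}$, apply the same map on every parallel of latitude and fix the two poles. The new map is again slow everywhere. \qed

\medskip
\noindent{\bf (d) Smooth chaos: proof of Theorem \ref{main}(c).}
It suffices to construct a diffeomorphism of $\R^m$ that is the identity outside the unit ball. It can then be placed in a chart of $M$.

We use approximation by conjugation, due to Anosov and Katok \cite{AK}. To keep all the periodic orbits created earlier, we use a new circle action at each step, on a smaller domain.

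Call a smooth action of $\Z_q$ on an open set $U\subset\R^m$ \emph{admissible} if the stabilizer of every point acts, in some chart centred at that point with values in $\mathbb C^2\times\R^{m-4}$, by
\[
c\cdot(w_1,w_2,y)=(\chi_1(c)w_1,\,\chi_2(c)w_2,\,y),
\]
where the characters $\chi_1,\chi_2$ are injective. The points with nontrivial stabilizer then form a closed submanifold $\Sigma$ of codimension four, possibly empty.

\begin{lemma}\label{circle}
Let $m\ge5$. Let $\Z_q$ act admissibly on a connected open set $U\subset\R^m$, and let $P\subset U$ be a finite invariant set containing a fixed point $z_0$. Then there is a connected invariant open set $W$, with $P\subset W\subset U$, on which the action extends to a smooth action of $\Gamma=\Z_q\times S^1$ such that:
\begin{itemize}
\item[(i)] the circle fixes every point of $P$;
\item[(ii)] points with trivial stabilizer in $\Gamma$ are dense in $W$;
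\item[(iii)] $\Z_q\times\Z_N$ acts admissibly for every prime $N\nmid q$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Balls.} Let $z_0,\dots,z_J$ represent the orbits in $P$. Choose admissible charts at these points, each onto the ball of radius $2$. Take them so small that the translates of their domains around distinct points of $P$ are disjoint. Let $B_j$ be the closed unit ball of the chart at $z_j$. In each chart put
\[
g_t(w_1,w_2,y)=(e^{2\pi it}w_1,\,e^{2\pi iqt}w_2,\,y),\qquad t\in S^1=\R/\Z .
\]
This commutes with the stabilizer of $z_j$, so it can be transported to the translates of the chart.

A point with $w_1w_2\ne0$ has trivial stabilizer in $\Gamma$. Indeed, if $(c,t)$ fixes it, then $c$ fixes $z_j$ and $\chi_1(c)e^{2\pi it}=1$. So $qt\in\Z$, whence $\chi_2(c)=1$. Thus $c$ and $t$ are trivial.

\emph{Annuli.} For $j\ge1$ choose points with trivial stabilizer $x_j\in\partial B_0$ and $x_j'\in\partial B_j$, with the $x_j$ in distinct $\Gamma$-orbits. Let $\sigma_j(v)$ and $\sigma_j'(v)$, $v\in\R^{m-2}$, parametrize small discs in these spheres, centred at $x_j$ and $x_j'$ and transverse to the circle orbits. Using scalar multiplication in the charts, put
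\[
E_j(t,r,v)=
\begin{cases}
g_t\big((1+r)\sigma_j(v)\big), & |r|\le1/4,\\
g_t\big((2-r)\sigma_j'(v)\big), & |r-1|\le1/4 .
\end{cases}
\]
After reflecting $\sigma_j'$ if necessary, the Jacobians of the two parts have the same sign.

Let $U^*$ be $U$ minus $\Sigma$ and all translates of the balls $B_j$. It is connected, and $\Z_q$ acts freely on it. The loops $E_j(\cdot,1/4,0)$ and $E_j(\cdot,3/4,0)$ are contractible in $U^*$. This is because each lies in a chart sphere with $\{w_1=w_2=0\}$ removed, which retracts onto $S^3$. So $E_j(t,r,0)$ extends to a smooth map $A_j$ of $S^1\times[-1/4,5/4]$, with values in $U^*$ for $0<r<1$.

Since $m\ge5$, we can apply general position in the manifold $U^*/\Z_q$, changing nothing for $r\le1/8$ or $r\ge7/8$. This makes the annuli $A_j$ and all their translates embedded and pairwise disjoint.

\emph{Tubes.} The vectors $\partial E_j/\partial v$ give a normal frame of $A_j$ near each end. The normal bundle is trivial, so the obstruction to extending these frames over $A_j$ lies in $\pi_1GL^+(m-2)$. Since $m-2\ge3$, this group maps isomorphically onto $\pi_1GL^+(m)=\Z_2$. So it is enough that the loops of matrices $DE_j(t,0,0)$ and $DE_j(t,1,0)$ be homotopic.

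Up to constant factors, these loops are $Dg_t(x_j)$ and $Dg_t(x_j')$. Sliding the points to the centres of their balls shows that both have class $1+q$ modulo $2$. Hence the frames extend, to vector fields $e_1,\dots,e_{m-2}$ along $A_j$.

Use a partition of unity in $r$ to combine the given $E_j$ near the ends with $A_j+\sum v_ie_i$ in the middle. These maps have the same first derivatives along $v=0$. So for small $\varepsilon$ we obtain embeddings $E_j$ of the tube
\[
S^1\times(-1/4,5/4)\times\{|v|<\varepsilon\}
\]
into $U$. All their translates are pairwise disjoint, and they meet the balls only where $r\le0$ or $r\ge1$.

Let the circle act on the tubes by translation in $t$, and transport this action by $\Z_q$. It agrees with $g_t$ inside the balls. Let $W$ be the union of the open balls, the tubes and their translates. It is connected, because every translate of $B_j$ is joined to the invariant ball $B_0$. Properties (i) and (ii) hold by construction.

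For (iii), note that a stabilizer in $\Z_q\times\Z_N$ is the product of the stabilizers in the two factors, since the orders are coprime. The factor $\Z_N$ acts freely except at the points of the balls with $w_1=w_2=0$. There both characters are injective on each factor, and hence on the product.
\end{proof}

We now construct diffeomorphisms $f_k$ of $\R^m$, connected open sets $U_k$, finite sets $P_k\subset U_k$ and increasing integers $T_k$. The sets $U_k$ and $P_k$ will be invariant under $f_k$, and $f_k|U_k$ will generate an admissible action of a finite cyclic group. We start with $f_0=\mathrm{id}$, the open unit ball $U_0$, $P_0=\{0\}$ and $T_0=0$. For $k\ge1$ we require:
\begin{itemize}
\item[(I)] $\overline{U_k}\subset U_{k-1}$, $P_k\supset P_{k-1}$, and $f_k=f_{k-1}$ on $P_{k-1}$ and outside $U_{k-1}$;
\item[(II)] $P_k$ contains an orbit of period at least $k$ that is $1/k$-dense in $U_k$;
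\item[(III)] $f_k$ is $\psi$-slow at every point;
\item[(IV)] $|f_k^sx-f_k^sp|\le1/k$ whenever $p\in U_k$, $s\ge T_k$ and $\psi(s)|x-p|\le k$;
\item[(V)] $\|f_k-f_{k-1}\|_{C^k}\le2^{-k-1}$, and $\sup|f_k^s-f_{k-1}^s|\le2^{-k}$ for $0\le s\le T_k$.
\end{itemize}

\emph{The new domain.} Let $q$ be the order of $f_{k-1}|U_{k-1}$. Apply Lemma \ref{circle} to $U_{k-1}$ and $P_{k-1}$, with $z_0=0$. Join the points of $P_{k-1}$ to $0$ by paths in $W$ and saturate by $\Gamma$. This gives a compact connected invariant set $K\supset P_{k-1}$.

Averaging a bump function, applying Sard's theorem and rescaling, we find a smooth $\Gamma$-invariant function $u$ on $W$ with three properties: $u>2$ on $K$, the set $\{u\ge-1\}$ is compact, and $u$ has no critical value in $[-1,2]$. The gradient lines for an invariant metric identify $\{-1\le u\le2\}$ with a product $S\times[-1,2]$, where $\Gamma$ acts only on the compact manifold $S$. Let $U_k$ be the component of $\{u>2\}$ that contains $K$. It is $\Gamma$-invariant.

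\emph{An almost dense orbit.} Put $U'=U_k\setminus(\Sigma\cup P_{k-1})$. Choose finitely many points of $U'$, in distinct $\Z_q$-orbits, that are $1/(2k)$-dense in $U_k$. Choose equally many distinct points on one circle orbit in $U_k$ with trivial stabilizer in $\Gamma$.

The quotient $U'/\Z_q$ is a connected manifold, so a compactly supported isotopy of it carries the second configuration to the first. Lift this isotopy to $U'$, extend it by the identity, and conjugate the circle action by its final map. That map commutes with $\Z_q$. So the conclusions of Lemma \ref{circle} persist, and nothing changes outside $U_k$. Now some point $x_k\in U_k$ with trivial stabilizer has a $\Gamma$-orbit that is $1/(2k)$-dense in $U_k$.

\emph{The perturbation.} Let $Z$ be the vector field generating $g_t$. Let $\zeta(u)$ be smooth, equal to $0$ for $u\le1/3$ and to $1$ for $u\ge2/3$. For $j\ge1$ choose $\tau_j$ such that $\psi(s)\ge4^j$ for $s\ge\tau_j$. Let $b(u)$ be smooth, positive on $(0,1)$ and zero elsewhere. Take it so small that the flow $\varphi^t$ of $\dot u=b(u)$ needs time greater than $\tau_j$ to cross $[2^{-j-1},2^{-j}]$, for every $j\ge1$.

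Let $\Phi^t$ be the flow of
\[
V=\zeta(u)Z+b(u)\,\partial_u ,
\]
extended by zero to $\R^m$. It commutes with $f_{k-1}$. Put
\[
f_k=f_{k-1}\circ\Phi^{1/N},
\]
where $N\nmid q$ is a prime to be chosen. On $\{u\ge1\}$ the map $f_k$ acts as a generator of $\Z_q\times\Z_N\subset\Gamma$, and this action is admissible. Let $P_k$ be the union of $P_{k-1}$ and the orbit of $x_k$. Then (I) holds.

The group $\Gamma$ is compact, and $\overline{U_k}$ is a compact subset of $\{u>1\}$. So there is $r_k>0$, \emph{independent of $N$}, such that $|f_k^sx-f_k^sp|\le1/k$ for all $s\ge0$ whenever $p\in U_k$ and $|x-p|\le r_k$. Choose $T_k>T_{k-1}$ with $\psi(s)\ge k/r_k$ for $s\ge T_k$. This gives (IV). Only now do we choose $N$, so large that (II) and (V) hold.

\emph{Proof of (III).} On the invariant open complement of $\{u\ge0\}$ we have $f_k=f_{k-1}$, which is $\psi$-slow by induction. On $\{u>1\}$ the iterates of $f_k$ belong to $\Gamma$, so they are locally equicontinuous. In the collar $S\times[-1,2]$, with $t=s/N$,
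\[
f_k^s(\xi,u)=\big(f_{k-1}^s\,g_{\Theta(t,u)}\,\xi,\ \varphi^t(u)\big),\qquad
\Theta(t,u)=\int_0^t\zeta(\varphi^\tau u)\,d\tau .
\]
Let $0\le u\le1$, and let $\psi(s_n)|u_n-u|$ be bounded, with $s_n\to\infty$ and $t_n=s_n/N$. Since $\Gamma$ acts equicontinuously on $S$, it suffices to show that
\[
\varphi^{t_n}(u_n)-\varphi^{t_n}(u)\to0,\qquad \Theta(t_n,u_n)-\Theta(t_n,u)\to0 .
\]

Suppose $u>0$. All nearby trajectories enter $\{\zeta=1\}$ within a fixed time and stay there. Also $\varphi^t(u')\to\max(u',1)$ uniformly for $u'$ near $u$. Both limits follow.

Suppose $u=0$. The values $u_n\le0$ do not move and have $\Theta=0$. If $u_n\in(2^{-j-2},2^{-j-1}]$, then $\psi(s_n)\le C2^{j+2}<4^j$ for large $n$, because $j\to\infty$ as $u_n\to0$. Hence $t_n\le s_n<\tau_j$, so $\varphi^{t_n}(u_n)\le2^{-j}$ and $\Theta(t_n,u_n)=0$. This proves (III).

\emph{The limit.} By (V), the maps $f_k$ converge in $C^\infty$ to a map $f$ with $\|Df-I\|\le1/2$. So $f$ is a diffeomorphism. By (I), $f=f_k$ on $P_k$ and outside $U_k$, and therefore $f(U_k)=U_k$.

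The set $\Lambda=\bigcap U_k=\bigcap\overline{U_k}$ is an invariant continuum containing every $P_k$. By (II) it contains periodic orbits of unbounded period that become arbitrarily dense in it. Hence $\Lambda$ is a Devaney set.

A point outside $\Lambda$ lies in an invariant open set $\R^m\setminus\overline{U_k}$ on which $f=f_k$. So $f$ is $\psi$-slow there by (III). Finally, let $p\in\Lambda$ and $T_k\le s\le T_{k+1}$. By (V), $\sup|f^s-f_k^s|\le2^{-k}$. Together with (IV) this gives
\[
|f^sx-f^sp|\le\frac1k+2^{1-k}\qquad\text{whenever }\psi(s)|x-p|\le k .
\]
Thus $f$ is $\psi$-slow at $p$ as well. \qed

\medskip
\noindent{\bf (e) An analytic flow.}
If periodic orbits are not required, a classical example already violates the principle on a whole manifold. Let $v\in\R^2$ have irrational slope, and let $a>0$ be analytic on the torus $\mathbb T^2$. The flow of $\dot x=v/a(x)$ is $f^t(x)=x+\tau v$, where $\int_0^\tau a(x+\sigma v)\,d\sigma=t$. By unique ergodicity of the linear flow,
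\[
\nabla_x\tau=-\frac1{a(f^tx)}\int_0^\tau\nabla a(x+\sigma v)\,d\sigma=o(t)
\]
uniformly in $x$. So the flow is slow everywhere.

For suitable $v$ and $a$ the flow is weakly mixing \cite{Shk}. It is then minimal and sensitive, so every point is alpha unpredictable. It is also Li--Yorke chaotic \cite{HY}.

\section{What are the consequences for the assessment of chaos?}

The inequalities \eqref{UP} are not a necessary condition for Devaney, Li--Yorke or ultra Poincar\'e chaos. Infinitely many periodic orbits do not force them, even for smooth maps. By Theorem \ref{main}(c), replacing $s_n$ with $\log s_n$, or with any other fixed function tending to infinity, does not repair the principle. The same holds for differential equations. The suspension of our diffeomorphism is a smooth flow in dimension six, and it remains slow because a smooth flow is Lipschitz over bounded times.

The principle is nevertheless true in many familiar models. Theorem \ref{rec} applies to the time-one map of any flow with positive entropy on a compact subset of $\R^m$. It also applies to almost every realization of a stationary irreducible finite Markov chain that is not a deterministic cycle, with the usual metric on sequences. It follows, too, that all our counterexamples have zero entropy.

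Under our positive results, the constants $h_\alpha$ and $h_\beta$ in \eqref{UP} cannot measure the degree of chaos, since every pair $0<h_\alpha<h_\beta$ is admissible. This includes the Li--Yorke chaotic interval maps whose periods are all powers of two. So for these maps \eqref{UP} does not single out a number that could be compared with the Feigenbaum constant.

Two questions remain open. We do not know whether the principle can fail for a \emph{smooth} diffeomorphism with a Devaney set in dimension three or four. Nor do we know whether it can fail when the Devaney set is an entire closed manifold.

\end{document}
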